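# A short proof of the 3/2-approximation for minimum equivalent digraphs with required edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a digraph and a set of required edges, we seek a smallest subgraph that contains those edges and preserves reachability. Berman, DasGupta and Karpinski stated that a solution with at most 3k/2 − 1 edges can be found in polynomial time, where k is the optimum. Their proof is a long case analysis of depth-first search, and a gap in it was recently reported. We give a short, complete proof. The only outside tools are algorithms for bipartite matching and minimum-cost arborescences.

## 1. Introduction

Let G = (V, E) be a digraph and D ⊆ E a set of *required* edges. A *solution* is a set H with D ⊆ H ⊆ E that has the same reachability relation as E. Let k be the minimum size of a solution.

**Theorem 1** ([2, Theorem 1]). *If k ≥ 2, a solution with at most 3k/2 − 1 edges can be found in polynomial time.*

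The hypothesis k ≥ 2 is necessary, since otherwise the bound is less than k.

**Previous work.** For D = ∅, Khuller, Raghavachari and Young [5] obtained a ratio of about 1.64 by contracting cycles, and Vetta [7] proposed a 3/2-approximation based on matching. Berman, DasGupta and Karpinski [2] noted gaps in Vetta's proof, gave another argument, and extended it to required edges. Their proof has more than twenty labelled cases, nested four deep, and uses a second, weighted relaxation for required edges.

Hajiaghayi and Yun [4] report a gap in one case of the charging argument of Berman, DasGupta and Karpinski. For D = ∅ they give a short ear construction with at most k + n/2 edges on a strongly connected n-vertex digraph. With much more work they reach the ratio 3/2 − ε₀, where ε₀ > 2⁻³³¹. These results do not give Theorem 1: an ear may run against many required edges, which must then be bought as well. The general reduction of Albert et al. [1] turns the ratio 3/2 for D = ∅ into only 5/3. We know of no proof of Theorem 1 other than that of [2].

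**What is new.** We prove Theorem 1 in full, with arbitrary D and the additive −1. One unweighted matching gives each non-root vertex a parent edge. If these edges form a tree, Lemma 4 completes it at about half an edge per vertex. It discards no edge, which is why it suits required edges. If the parent edges contain cycles, three local moves reduce them to a form that one induction handles.

For D = ∅ and G strongly connected, the same proof gives the sharper bound n − 1 + k/2. Our claim of simplicity concerns the full theorem, as the case D = ∅ already has a short proof in [4].

**Credit.** The matching lower bound comes from [7, 2]. The conditions "useful" and (A1) below are rooted forms of the requirements in [2], and together they are the "extendible" condition of [4]. We also use cycle contraction [5], subdivision of required edges [1], entries and exits of triangles [7, 2], and ears as in [4]. Lemma 4 is an analysis of Edmonds' arborescence algorithm [3].

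## 2. Parent sets

Parallel edges are allowed, and loops created by contraction are deleted. *Strong* means strongly connected. *Digons* and *triangles* are directed cycles of lengths 2 and 3.

An *instance* consists of a strong loopless digraph G, a root r, a spanning out-arborescence T₀ rooted at r, and a set D ⊆ T₀ of required edges. Let N ≥ 1 be the number of non-root vertices.

We say that x *reaches* y *avoiding* Z if G − Z has a path from x to y. For a vertex set Z not containing r, let S(Z) be the set of vertices outside Z that cannot reach r avoiding Z. These vertices lie *behind* Z. By definition,

> (1) every edge leaving S(Z) ends in Z.

An edge uv with u ≠ r is *useful* if v reaches r avoiding u. A required edge wu is *bypassable* if w reaches r avoiding u.

An edge vw with w ≠ r is *admissible* if:

- **(A1)** r reaches v avoiding w;
- **(A2)** no required edge other than vw enters w;
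- **(A3)** for every bypassable required edge wu, the root reaches v avoiding {w, u}, and no required edge goes from u to v.

An edge uv with u, v ≠ r is *sound* if it is useful and:

- **(S)** if a bypassable required edge wu enters u, then r reaches w avoiding {u, v}.

Conditions (A3) and (S) serve only to control digons and triangles through a required edge. For D = ∅, admissible means (A1) and sound means useful. The paths of T₀ show that

> (2) every edge of T₀ is admissible and satisfies (S).

A *parent set* T consists of one admissible edge entering each non-root vertex. By (A2), D ⊆ T. The cycles of T are disjoint, and T reaches every vertex from r or from one of these cycles. A non-root vertex is a *dead end* if no sound edge of T leaves it. Let s(T) be the number of dead ends.

**Proposition 2.** *Suppose an instance has a solution with N + β edges. Then a parent set with s(T) ≤ 2β − 1 can be found in polynomial time. If D = ∅, it has s(T) ≤ β.*

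**Proposition 3.** *Given a parent set T, a solution with at most (3N + s(T))/2 edges can be found in polynomial time.*

**Proof of Theorem 1.** A subgraph preserves reachability exactly when it keeps each strong component strong and joins each covering pair in the reachability order of the components [6]. So loops and edges between components can be chosen optimally: take the required ones, and one edge for each covering pair not yet joined. If all components are single vertices, this gives k ≤ 3k/2 − 1 edges. Otherwise it suffices to prove the bound for each nontrivial component. So assume G is strong and loopless.

Next, contract the strong components of (V, D). If one vertex remains, D is an optimal solution. Otherwise, if d required edges disappear, the optimum falls by at least d, and restoring them costs d. So we may assume that D is acyclic and that G has n ≥ 2 vertices. Choose a root r that no required edge enters.

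Let H\* be an optimal solution and put β = k − (n − 1). A spanning out-arborescence of H\* rooted at r omits β of its edges. One of these enters r and so is not required. Hence a spanning out-arborescence T₀ of G that is rooted at r and minimizes m = |D ∖ T₀| has m ≤ β − 1. We can compute it by [3].

Subdivide each edge of D ∖ T₀ by a new vertex, and add its first half to T₀. Every strong spanning subgraph contains both halves, so neither needs to be declared required. This gives an instance with N = n − 1 + m and a solution of size k + m = N + β. Apply both propositions and undo the subdivisions. The number of edges obtained is at most

$$\frac{3N+s(T)}{2}-m=\frac{3(n-1)+m+s(T)}{2}\le\frac{3(n-1)+3\beta-2}{2}=\frac{3k}{2}-1. \qquad\blacksquare$$

If G is strong and D = ∅, then m = 0 and s(T) ≤ β, which gives the bound n − 1 + k/2.

## 3. Proof of Proposition 2

Take a maximum set of admissible sound edges with distinct tails and distinct heads. This is a bipartite matching problem. Give every unmatched head its T₀-edge. The resulting parent set minimizes s, because every parent set T contains such a matching of size N − s(T). So it suffices to exhibit one parent set with few dead ends.

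Let H\* be a solution with N + β edges, and let T\* ⊆ H\* be a spanning out-arborescence rooted at r. Form T by giving each non-root vertex its T\*-edge if that is admissible, and its T₀-edge otherwise.

For v ≠ r, let f(v) be a sound edge of T\* leaving v, if there is one. Otherwise let f(v) be the first edge of a path from v to r in H\*. In both cases f(v) is useful.

Let v be a dead end of T, and write f(v) = vw. By (2), this edge is not required. If it lies in T\*, it satisfies (A1), so it must fail (A2), (A3) or (S). Charge v to an edge of H\* ∖ T\* by the first rule that applies.

- **(a)** If vw ∉ T\*, charge vw.
- **(b)** If vw fails (A2), charge the required edge entering w.
- **(c)** If vw fails (S), or fails (A3) because of a required edge uv ∉ T\*, charge the required edge entering v. This edge is outside T\* in the first case too, since otherwise T\* would supply the path for (S).
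- **(d)** Otherwise vw fails (A3) for some wu. Either r cannot reach v avoiding {w, u}, or T\* contains a required edge uv. In both cases u is an ancestor of w in T\*, so wu ∉ T\*. Charge wu.

A non-required edge is charged at most once. A required edge is charged at most once by each of (b), (c) and (d). We claim that no edge wu is charged by both (c) and (d).

Suppose u charges wu by (c) and v ≠ u charges it by (d). Since (b) did not apply to v, no required edge enters w. The second alternative in (c) is therefore impossible for u, so f(u) fails (S). By the choice of f(u), no sound edge of T\* leaves u.

Let ux be the first edge of the T\*-path from u to w. It is useful because wu is bypassable. If ux is required, it satisfies (S) by (2). If not, then by (d), r cannot reach v avoiding {w, u}. The T₀-path to w avoids u. It also avoids x, since otherwise we could follow it to x and then follow T\* to v. So (S) holds again. Thus ux is sound, a contradiction.

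Hence each of the β edges of H\* ∖ T\* is charged at most twice, and at most once if it is not required. One of them enters r and is not required. Both bounds follow. ∎

## 4. Simplifying the cycles of a parent set

We now start the proof of Proposition 3. In this section, all cycles are cycles of T.

An edge of T is *essential* if it is the only sound edge of T leaving its tail. Replacing an inessential edge by an admissible edge with the same head does not increase s. Also,

> (3) if ab ∈ T is useful, no required edge goes from b to a.

Indeed, such an edge would be bypassable, and (A3) would say that r reaches a avoiding a.

We apply three moves for as long as possible. After each move, it suffices to prove Proposition 3 for the new instance and parent set.

**Move 1 (contract).** Let C be a cycle of length at least 4, or a triangle that contains a dead end or has a T-edge to a vertex outside C ∪ S(C). Contract C to a vertex X. In both T₀ and T, give X the T₀-edge entering a vertex of C of least depth in T₀. Then T₀ is still an arborescence.

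Every T-edge with its head in C lies on C. So all required edges that disappear lie on C, and no required edge enters X. Paths survive contraction, and no required edge becomes bypassable, because C is strong. Thus T is still a parent set, and only X can be a new dead end.

In the triangle case, either C contained a dead end or X is not one. So in every case s grows by at most |C| − 3, while N falls by |C| − 1. The bound (3N + s)/2 therefore falls by at least |C|, which pays for adding C to the solution.

**Move 2 (reset).** Let e be an inessential edge of a digon with e ∉ T₀, or an edge of a triangle that violates (S). In the second case, too, e is inessential and lies outside T₀. Replace e by the T₀-edge with the same head.

**Move 3 (break a digon).** Suppose Move 2 does not apply, but a digon on {a, b} has an inessential edge ba. Then ba ∈ T₀, so ab ∉ T₀, and ab is essential. By (3), no required edge enters a. So every useful T-edge leaving a is sound, and all children of a in T other than b lie in S(a).

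By (A1), there is a path from r to a avoiding b. Let tz be its first edge entering S(a) ∪ {a}. Add a new edge ta to G, and replace ba by ta in T. We check three things.

- *Solutions transfer back.* In any solution, z reaches a within S(a) ∪ {a}, by (1). So ta can be replaced by tz.
- *No required edge wu becomes bypassable.* Consider a path from w to r that avoids u and uses ta. If u ∉ S(a), reroute it through tz and S(a). If u ∈ S(a), continue from t to r avoiding a, and hence avoiding S(a). So admissible edges stay admissible and sound edges stay sound.
- *The edge ta is admissible.* The chosen path reaches t avoiding a and all its children. Any required edge au has u ∈ S(a), so by (1) no edge goes from u to t.

**Termination.** Call a cycle *suspect* if it is a digon, or a triangle with an edge violating (S).

Move 3 creates no digon, since t is not a child of a. If it creates a triangle, then by (1) this is a → b → t → a, and only bt can be required. In that case a and t are both children of b in T₀, so ta satisfies (S). Hence Move 3 decreases the number of suspect cycles.

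Move 2 destroys one suspect cycle, creates at most one, and increases |T ∩ T₀|. Move 1 decreases N. So the process stops after O(N³) moves.

### The remaining cycles

A vertex v of a cycle C is an *entry* if r reaches v avoiding C − v. It is an *exit* if v reaches r avoiding C − v. An edge of C is *spare* if it is not required and goes from an exit to an entry.

A *gate* is either the vertex set of a triangle or a single vertex of a digon. A non-root vertex on none of the cycles is *ordinary*. Let F be T minus the edges of its cycles. When no move applies, all cycles are digons or triangles, and:

- **(C1)** F reaches every ordinary vertex from r or from a gate;
- **(C2)** every edge of F leaving a gate Z ends in S(Z);
- **(C3)** both edges of each digon, and some edge of each triangle, are spare.

Property (C1) holds for any parent set. We verify the other two.

*Digons.* Both edges are essential. By usefulness and (A1), both vertices are exits and entries. By (3), neither edge is required. This gives (C3). It also shows that every useful T-edge leaving either vertex is sound, which gives (C2).

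*Triangles.* Since Move 1 does not apply to the triangle C, it satisfies (C2) and has no dead end. Since G is strong, C has an entry and an exit.

Given an entry q, condition (A1) supplies a path from r to C avoiding q. Its first vertex in C is a second entry. Given an exit p, a sound T-edge leads from p to a vertex of C ∪ S(C) that reaches r avoiding p. The last vertex of C on that path is a second exit. So two of the three edges start at exits and two end at entries, and some edge wu does both.

If wu is not required, it is spare. Otherwise it is bypassable, since w is an exit. Let v be the third vertex. By (A3), v is an entry and uv is not required. Since Move 2 does not apply, uv satisfies (S), so w is an entry.

If u is an exit, then uv is spare. Otherwise v is an exit. Then vw is not required, since it would be bypassable and uv would violate (A3). So vw is spare.

## 5. Completing the solution

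**Lemma 4.** *Let every vertex of a digraph reach r, and let F be a set of its edges. Give each v ≠ r budget 0 if all edges leaving v are in F. Otherwise give it budget 1/2 if F contains a useful edge leaving v, and budget 1 if not. In polynomial time we can find an edge set B, of size at most the total budget, such that every vertex reaches r in F ∪ B.*

**Proof.** If B = ∅ does not work, then (V, F) has a strong component K that does not contain r and that no edge of F leaves. Consider the edges of the digraph that leave K. Each of their tails has budget at least 1/2. If there is only one such tail v, then K − v lies behind v, so v has budget 1. Thus K has total budget at least 1.

Let F′ consist of F and all edges with their tail in K. The total budget falls by at least 1. Obtain B′ for F′ by induction. On a path from K to r in F′ ∪ B′, let e be the last edge with its tail in K. Then B = B′ + e works: every vertex reaches r or K in F ∪ B′, and from K it can use F to get to e and continue to r. ∎

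**Lemma 5.** *Let G be strong, with root r. Suppose an edge set F and a family of disjoint digons and triangles in G − r satisfy (C1)–(C3). Give each vertex of these cycles budget 3/2. Give each ordinary vertex budget 1/2 if a useful edge of F leaves it, and budget 1 otherwise. In polynomial time we can find a strong spanning subgraph H that contains F and all required edges of the cycles, with |H ∖ F| at most the total budget.*

This finishes Proposition 3. There F has one edge entering each ordinary vertex, and only dead ends can have budget 1. So |H| ≤ (3N + s(T))/2.

**Proof of Lemma 5.** We use induction on the number of vertices, the one-vertex case being trivial. Each step buys some edges and passes to a smaller input. The total budget falls by at least the number of edges bought. "Digon" and "triangle" refer to the given family.

**The outer graph.** For a gate Z, write Z⁺ = Z ∪ S(Z). Suppose Y⁺ and Z⁺ meet, for distinct gates Y and Z. Follow a path from a common vertex to its first vertex in Y ∪ Z, say in Y. Since Y is strong, all of Y lies behind Z, so Y⁺ ⊆ Z⁺. The inclusion is strict: on a path from Y to r, the last vertex of Y ∪ Z lies in Z and is not behind Y.

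Call a vertex *exposed* if it is behind no gate. We have shown that the maximal sets Z⁺ are disjoint and that their gates are exposed. Form Γ from G by shrinking each maximal Z⁺ to one vertex, again called Z. The vertices of Γ are r, the exposed ordinary vertices and the exposed gates. By (1) and (C3), either both vertices of a digon are exposed or neither is.

**Absorbing a subgraph.** Let P be a strong subgraph of Γ that contains r and another vertex, and contains both or neither of the vertices of each digon. To *absorb* P, buy its edges outside F and all edges of its triangles. Then, in G, merge its ordinary vertices and gates into r. The vertices behind those gates remain.

The smaller input satisfies (C1)–(C3), and no budget increases. Indeed, paths survive the merging, and S(Z) does not shrink for any remaining gate, because only exposed vertices were merged.

Let H′ be the output for the smaller input, and let H consist of H′, F and the bought edges. For each gate Z of P, every vertex of S(Z) reaches Z along H′, by (1). So an edge of P entering Z⁺ can be continued to Z, where all edges leaving Z⁺ begin. The merged vertices therefore lie in one strong component of H, and H is strong.

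**Case 1: some ordinary vertex is exposed.** Contract the digons in Γ. Apply Lemma 4 to F together with all edges leaving the vertices that represent cycles. The budgets of the exposed ordinary vertices pay for B. Among these edges and B, choose a spanning in-arborescence A directed towards r.

Absorb the part of F ∪ A reachable from r, with its digons restored. This part is strong. It contains every exposed ordinary vertex by (C1), because (C2) and (1) keep any F-path from a gate Z inside Z⁺. Each cycle C in it costs its own edges and one edge of A, and |C| + 1 ≤ 3|C|/2.

From now on, every vertex of Γ − r is a gate. An *ear* is a cycle of Γ through r. By shortcutting along digon edges, we may assume that it enters each digon at most once. Absorbing an ear together with the digons it meets costs |C| + 1 for each cycle C met, plus one edge back to r. A digon's budget is exactly |C| + 1, and a triangle's is 1/2 more. So only that last edge remains to be paid for.

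**Case 2: in Γ, the root has an in- or out-neighbour on a digon {y, y′}.** If ry is an edge, follow ry and yy′, and return from the exit y′ to r avoiding y. If y′r is an edge, go from r to the entry y avoiding y′, and finish with yy′ and y′r. These paths exist in Γ by (1). In both cases we absorb the ear without buying y′y, which saves the edge we need.

If Case 2 does not apply, all neighbours of r in Γ are triangles. Let C be an out-neighbour of r.

**Case 3: C has a neighbour other than r in Γ.** If C has an out-neighbour other than r, that gate is exposed and so reaches r avoiding C. This gives an ear that starts at C and ends at another triangle.

Otherwise r is the only out-neighbour of C, and C has an in-neighbour Z ≠ r. A path from r to Z avoids C, and it extends to an ear that starts at another triangle and ends at C. Either way, the two triangles pay for the last edge.

**Case 4: r is the only neighbour of C in Γ.** Write C as p → q → t → p, with pq spare. Since p is an exit, pr is an edge of G. Since q is an entry, there is a path from r to q with all inner vertices in S(C). Let rz be its first edge. Buy the four edges rz, qt, tp and pr.

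Now merge C into r, except that edges from S(C) to t or p are redirected to a new ordinary vertex d. Add edges rd and dz to both G and F. Also add an edge dr outside F, which stands for pq.

Properties (C1)–(C3) and usefulness persist as before, since paths to r that met t or p can use dr. The path from z to q shows that dz is useful, so d has budget 1/2. The total budget thus falls by at least 9/2 − 1/2 = 4.

Let H′ be the output for the smaller input. Delete rd and dz, replace dr by pq if it is present, and restore the original ends of all edges. Add F and the four bought edges to obtain H. We claim that z reaches q in H.

- If dr ∈ H′, then H contains all of C, and z reaches C by (1).
- If dr ∉ H′, then dz is the only edge of H′ leaving d. So z reaches the root of H′ avoiding d, which means that z reaches q in H.

Hence r, q, t and p lie in one strong component of H. Since H′ is strong, so is H.

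Every step takes polynomial time and reduces the number of vertices. The only cycle edges ever omitted are spare, and so not required. ∎
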